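# How many unlabeled points does semi-supervised learning on a manifold need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $N$ points on an unknown $m$-dimensional manifold, and $n$ of them are labeled. The target has smoothness $\beta$ with respect to the Laplacian of the data distribution. For manifolds with reach bounded below and Lipschitz densities, we prove that the minimax rate is $n^{-\beta/(2\beta+m)}+N^{-2/(m+2)}$. A graph Matérn posterior attains this rate adaptively and without logarithmic loss, in both regression and classification. Under uniform sampling, the second term becomes $N^{-3/m}$, up to logarithms. These results determine when unlabeled data improve the rate and how many are needed. The proof includes a new $N^{-2/(m+2)}$ convergence rate for the ordinary graph Laplacian in dimensions $m\ge3$.

## 1. Problem and results

### The model

Fix integers $D>m\ge2$ and reals $\beta\ge1$ and $\tau,A,R>0$. Let $\mathcal P$ be the class of triples $(M,p,f_0)$ with the following properties.

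- $M\subset\mathbb R^D$ is a smooth, compact, connected $m$-manifold without boundary, with reach at least $\tau$.
- $\mu=p\,d\mathrm{vol}$ is a probability measure with $1/A\le p\le A$ and $\operatorname{Lip}(p)\le A$.
- $|f_0|\le R$ and $\|f_0\|_{H^\beta}\le R$, where
$$Lu=-p^{-1}\operatorname{div}(p^2\nabla u),\qquad \|u\|_{H^\beta}=\|(1+L)^{\beta/2}u\|_{L^2(\mu)}.$$

The operator $L$ is the continuum limit of the graph Laplacian [9]. The last condition is therefore the usual hypothesis behind graph-based learning: the target is concentrated on the low frequencies of the data. Let $\mathcal P_{\rm unif}$ be the subclass with constant $p$.

We observe $X_1,\dots,X_N$ i.i.d. from $\mu$, and conditionally independent labels $Y_1,\dots,Y_n$. In regression, $Y_i\sim\mathcal N(f_0(X_i),1)$. In classification, $Y_i$ is Bernoulli with log-odds $f_0(X_i)$. Put $\|u\|_N^2=N^{-1}\sum_{i\le N}u(X_i)^2$ and
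$$\mathcal R(n,N)=\inf_{\hat f}\sup_{\mathcal P}\mathbb E\|\hat f-f_0\|_N .$$
Define $\mathcal R_{\rm unif}$ in the same way.

Constants depend only on $(m,D,\beta,\tau,A,R)$. Throughout, $N\ge n$, and $n$ exceeds such a constant. For the lower bounds we assume $D\ge2m+1$, $\tau\le\tau_m$ and $A\ge A_m$, for suitable constants $\tau_m,A_m$, so that the class contains our examples.

### Previous results

Sanz-Alonso and Yang [1] obtained the rate $n^{-\beta/(2\beta+m)}$, up to logarithms, with a graph Matérn prior and $N\gtrsim n^{2m}$. They assume uniform sampling on a homogeneous manifold and known Besov smoothness $\beta>m-\frac12$. They expect polynomial growth of $N$ to be necessary for graph methods, and they ask for adaptive procedures.

Later work [2,3,4] obtained this rate, up to logarithms, already with $N=n$, and [3,4] do so adaptively. The results covering all $\beta$ use regularity of the manifold that increases with $\beta$; for example, [3] uses order $\max(\beta+3,6)$. With such control, unlabeled data do not improve the rate, in agreement with [5].

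Separations between supervised and semi-supervised learning are known for classes whose geometry degenerates or has unbounded complexity [6]. Göpfert et al. [7] discuss the limitations of such separations and give toy examples that avoid them.

For eigenpairs of graph Laplacians on a general unknown manifold, the best rate I know is $N^{-2/(m+4)}$, up to logarithms, for $C^{2,\alpha}$ densities [10]. It is optimal when the loss includes the eigenfunction's gradient. On a *known* manifold with $m\ge3$ and density of smoothness $s\ge2$, the minimax $L^2$ rate for eigenfunctions is $N^{-(s+1)/(2s+m)}$, attained by a plug-in estimator [11]; see also [12].

### New results

**Theorem 1.** In both regression and classification,
$$\mathcal R(n,N)\asymp n^{-\beta/(2\beta+m)}+N^{-2/(m+2)}.$$

Thus unlabeled data improve the rate **if and only if** $(m-2)\beta>2m$. In that case the full gain is obtained if and only if
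$$N\gtrsim n^{\frac{m+2}{2}\cdot\frac{\beta}{2\beta+m}}.$$
The exponent is always below $(m+2)/4$. For $m=10$ and $\beta=5$, no supervised method beats $n^{-1/6}$, while $N=n^{3/2}$ points give $n^{-1/4}$.

The upper bound is attained by the prior of [1], with a different connectivity radius and a hyperprior. Let $\kappa_m$ be the volume of the unit ball, and set
$$\varepsilon=N^{-1/(m+2)},\qquad w(x,y)=\frac{2(m+2)}{\kappa_m\varepsilon^{m+2}}\mathbf 1\{|x-y|<\varepsilon\},$$
$$L_Nz(X_i)=\frac1N\sum_jw(X_i,X_j)\,(z(X_i)-z(X_j)).$$
Let $(\lambda_j,\psi_j)$ be the ordered eigenpairs of $L_N$, orthonormal for $\|\cdot\|_N$ and chosen as functions of the unordered point cloud. Put $K=\lfloor n^{m/(m+2)}\rfloor$. The prior $\Pi$ draws $k\in\{2,\dots,K\}$ with probability proportional to $e^{-k}$, and then
$$f=\sum_{j\le k}(1+\lambda_j)^{-s_k/2}\xi_j\psi_j,\qquad s_k=\frac{m\log n}{2\log k},\qquad \xi_j\overset{\rm iid}\sim\mathcal N(0,1).\tag{1}$$
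It does not depend on $\beta,\tau,A$ or $R$. Write $\hat\Pi$ for the posterior and $\bar f$ for $f$ clipped to $[-R,R]$.

**Theorem 2.** Uniformly over $\mathcal P$,
$$\mathbb E\int\|\bar f-f_0\|_N\,d\hat\Pi(f)\le C\big(n^{-\beta/(2\beta+m)}+N^{-2/(m+2)}\big).$$

**Theorem 3.** Under uniform sampling,
$$c\big(n^{-\beta/(2\beta+m)}+N^{-3/m}\big)\le\mathcal R_{\rm unif}(n,N)\le C\big(n^{-\beta/(2\beta+m)}+N^{-3/m}\log^2N\big).$$
The lower bound $N^{-3/m}$ holds even when $M$ is isometric to a fixed flat torus and $f_0$ is a first nonconstant eigenfunction.

So when $(m-6)\beta>3m$, every method needs polynomially more unlabeled than labeled points to reach $n^{-\beta/(2\beta+m)}$, even for uniform sampling on homogeneous manifolds. This confirms the expectation of [1] in that range, in the minimax sense. When $(m-6)\beta<3m$, no unlabeled points are needed. The estimator in Theorem 3 is not a graph posterior, and I do not claim that it is computationally efficient.

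The analytic core of Theorem 2 is the following estimate.

**Theorem 4.** If $m\ge3$, then for every $g\in L^2(\mu)$,
$$\mathbb E\|(1+L_N)^{-1}g-(1+L)^{-1}g\|_N\le CN^{-2/(m+2)}\|g\|_{L^2(\mu)}.$$

Take $g$ to be an eigenfunction of $L$ with a simple eigenvalue $\lambda$. Then
$$\sum_j\big((1+\lambda_j)^{-1}-(1+\lambda)^{-1}\big)^2\langle g,\psi_j\rangle_N^2=O_P(N^{-4/(m+2)}).$$
Graph eigenvalues are consistent [9], so the corresponding eigenvalue and eigenvector converge at rate $N^{-2/(m+2)}$, the latter in $\|\cdot\|_N$. For these losses this improves on [10], under weaker assumptions.

## 2. Geometry and bias

We use the following standard facts [8]. The reach equals
$$\inf_{x\ne y}\frac{|x-y|^2}{2\operatorname{dist}(y-x,T_xM)}.\tag{2}$$
The second fundamental form is bounded by $1/\tau$, and the injectivity radius is at least $\pi\tau$. The geodesic distance satisfies $d(x,y)\le|x-y|+C|x-y|^3$ when $|x-y|\le\tau$.

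Hence, up to a fixed radius, exponential maps are uniformly bi-Lipschitz and have Jacobian $1+O(r^2)$. The Poincaré inequalities on small balls and the Sobolev inequality hold with uniform constants. Since $Lu=-p\Delta u-2\nabla p\cdot\nabla u$, Bochner's formula shows that $H^0,H^1,H^2$ are the usual Sobolev spaces, with uniformly equivalent norms. We regard gradients as vectors in $\mathbb R^D$.

Write $u_{xy}=u(x)-u(y)$, and define
$$\mathcal D(u,v)=\int\nabla u\cdot\nabla v\,p^2d\mathrm{vol},\qquad \mathcal D_\varepsilon(u,v)=\frac12\iint w\,u_{xy}v_{xy}\,d\mu\,d\mu .$$
Then $\mathbb E\langle L_Nu,v\rangle_N=(1-1/N)\mathcal D_\varepsilon(u,v)$. The next lemma gives second-order bias although $p$ has only one derivative.

**Lemma 5.** For $j=0,1,2$,
$$|\mathcal D_\varepsilon(u,v)-\mathcal D(u,v)|\le C\varepsilon^j\|u\|_{H^2}\|v\|_{H^j}.$$

*Proof.* We may assume $u,v$ smooth. In polar coordinates $y=\exp_x(r\xi)$,
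$$\mathbf 1\{|x-y|<\varepsilon\}\,d\mathrm{vol}(y)=\big(\mathbf 1\{r<\varepsilon\}+O(\vartheta(r))\big)r^{m-1}dr\,d\xi,\tag{3}$$
where $\vartheta(r)=\varepsilon^2\mathbf 1\{r<\varepsilon\}+\mathbf 1\{\varepsilon\le r\le\varepsilon+C\varepsilon^3\}$. Note that $\int\vartheta(r) r^{m-1}dr\le C\varepsilon^{m+2}$.

The geodesic flow $\gamma_t$ preserves the Liouville measure on the unit tangent bundle $SM$. By Cauchy–Schwarz, the $\vartheta$ term therefore contributes at most $C\varepsilon\|u\|_{H^1}\min(\varepsilon\|v\|_{H^1},\|v\|_{H^0})$, which is acceptable for each $j$.

On $SM$ put $U=du(\xi)$, $V=dv(\xi)$ and $p_\pm=p\circ\gamma_{\pm r/2}$. For a function $F$, put $F_r=r^{-1}\int_{-r/2}^{r/2}F\circ\gamma_t\,dt$. After centering each geodesic at its midpoint, the main term is
$$\frac{m+2}{\kappa_m\varepsilon^{m+2}}\int_0^\varepsilon r^{m+1}I(r)\,dr,\qquad I(r)=\int_{SM}U_rV_r\,p_+p_-=\int_{SM}(U_rp_+p_-)_rV.$$
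Since $I(0)=\kappa_m\mathcal D(u,v)$, it suffices to bound $I(r)-I(0)$.

For $j=0$, integrate by parts along the flow in the last integral, using that $V$ is the flow derivative of $v$. For $j=1$, use $\|(U_rp_+p_-)_r-Up^2\|_{L^2}\le Cr\|u\|_{H^2}$.

For $j=2$, write each of $U_r,V_r,p_+,p_-$ as its value at $r=0$ plus an increment. The increments are $O(r)$ in $L^2,L^2,L^\infty,L^\infty$ respectively. So terms with at least two increments are $O(r^2)$. The terms with one increment combine into averages, over $0\le t\le r/2$, of
$$\int(F\circ\gamma_t+F\circ\gamma_{-t}-2F)\,G=-\int(F\circ\gamma_t-F)(G\circ\gamma_t-G).$$
Here $(F,G)$ is $(U,Vp^2)$, $(V,Up^2)$ or $(p,pUV)$. Use Cauchy–Schwarz for the first two pairs and the $L^\infty$–$L^1$ bound for the third. Each is $O(t^2\|u\|_{H^2}\|v\|_{H^2})$. ∎

## 3. Proof of Theorem 4

Let $q=2m/(m-2)$ if $m\ge3$, and $q=\beta+2$ if $m=2$. Put
$$\delta=N^{-1/2}\varepsilon^{-m/q}.$$
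For $m\ge3$ we have $\delta=\varepsilon^2=N^{-2/(m+2)}$. For $m=2$ we have $\varepsilon^2\le\delta\le n^{-\beta/(2\beta+2)}$. For all $m\ge2$ we prove
$$\mathbb E\|(1+L_N)^{-1}(L_Nu-Lu)\|_N\le C\delta\|u\|_{H^2}.\tag{4}$$
Theorem 4 follows by taking $u=(1+L)^{-1}g$. The argument adapts Aubin–Nitsche duality from finite element theory, using a partition-of-unity space in the style of Melenk and Babuška.

### An intermediate space

Take a maximal $\varepsilon/10$-separated set $\{x_a\}\subset M$. Let $B_a,B_a^*,B_a^{**}$ be the geodesic balls about $x_a$ of radii $\varepsilon/5$, $3\varepsilon$ and $4\varepsilon$. Each family has bounded overlap. Normalized bump functions of $|x-x_a|/\varepsilon$ give a partition of unity $\chi_a$, supported in $B_a$, with $|\nabla^j\chi_a|\le C\varepsilon^{-j}$ for $j\le2$.

Let $E$ be the event that every $B_a$ contains between $cN\varepsilon^m$ and $CN\varepsilon^m$ sample points. Since $N\varepsilon^m=\varepsilon^{-2}$, Chernoff's bound gives $\mathbb P(E^c)\le CN^{-2}$.

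Let $\mathcal V$ consist of the functions $\sum_a\chi_a\ell_a$ with each $\ell_a$ affine on $\mathbb R^D$. Its restriction to each $B_a^*$ has bounded dimension. Define
$$[v]_a=\sup_{B_a^*}(|v|+|\nabla v|),\qquad [\![v]\!]_t=\Big(\varepsilon^m\sum_a[v]_a^t\Big)^{1/t}.$$
Then $\|v\|_{H^1}\le C[\![v]\!]_2\le C[\![v]\!]_q$. The oscillation of $v$ on $B_a$ is at most $\varepsilon[v]_a$, so on $E$,
$$\|v\|_N\le C(\|v\|_{H^0}+\varepsilon[\![v]\!]_2).\tag{5}$$
Put $\mathcal B(u,v)=\mathcal D(u,v)+\int uv\,d\mu$ and $\mathcal B_N(u,v)=\langle(1+L_N)u,v\rangle_N$.

**Lemma 6.** (a) On $E$ there is a linear map $\mathcal I:\mathbb R^N\to\mathcal V$ with
$$\varepsilon^{-1}\|z-\mathcal Iz\|_N+[\![\mathcal Iz]\!]_2\le C\mathcal B_N(z,z)^{1/2}.$$
(b) There is a deterministic linear map $Q:H^2\to\mathcal V$ with
$$\varepsilon^{-1}\|\phi-Q\phi\|_{H^1}+[\![Q\phi]\!]_q+\Big(\varepsilon^m\sum_a\sup_{B_a^*}|\nabla^2Q\phi|^2\Big)^{1/2}\le C\|\phi\|_{H^2}.$$

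*Proof.* (a) Let $z_a$ be the mean of $z$ over the sample points in $B_a$, and set $\mathcal Iz=\sum z_a\chi_a$. If $B_a$ meets $B_b$, all sample points in their union are adjacent. Jensen's inequality gives
$$\frac1N\sum_a\sum_{X_i\in B_a}(z(X_i)-z_a)^2+\varepsilon^m\!\!\sum_{B_a\cap B_b\ne\emptyset}\!\!(z_a-z_b)^2\le C\varepsilon^2\langle L_Nz,z\rangle_N,$$
and also $\varepsilon^m\sum z_a^2\le C\|z\|_N^2$. Now use $\nabla\mathcal Iz=\sum_b(z_b-z_a)\nabla\chi_b$ on $B_a$.

(b) Let $g_a$ be the mean of $\nabla\phi$ on $B_a$. Let $\ell_a$ be the affine function with slope $g_a$ and the same mean as $\phi$ on $B_a$. Set $Q\phi=\sum\chi_a\ell_a$.

Let $W_a$ be the root mean square (rms) of $|\nabla\phi|+|\nabla^2\phi|$ on $B_a^{**}$, and suppose $B_b$ meets $B_a^*$. By Poincaré's inequality, $\nabla\phi-g_b$ has rms at most $C\varepsilon W_a$ on $B_a^{**}$. Since $|\nabla(\phi-\ell_b)|\le|\nabla\phi-g_b|$, a second application bounds the rms of $\phi-\ell_b$ by $C\varepsilon^2W_a$. This bounds the first term in (b).

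It also gives $|g_a-g_b|\le C\varepsilon W_a$ and $\sup_{B_a^*}|\ell_a-\ell_b|\le C\varepsilon^2W_a$. Moreover $|\nabla^2\ell_b|\le C|g_b|\le CW_a$. Differentiating $Q\phi=\ell_a+\sum_b\chi_b(\ell_b-\ell_a)$ twice bounds the third term.

Finally, let $W_a'$ be the rms of $|\phi|+|\nabla\phi|$ on $B_a^{**}$. Similarly $|g_b|\le CW_a'$ and $\sup_{B_a^*}|\ell_a-\ell_b|\le C\varepsilon W'_a$, so $[Q\phi]_a\le CW_a'$. Hence $[\![Q\phi]\!]_q\le C\|\phi\|_{W^{1,q}}\le C\|\phi\|_{H^2}$. ∎

### Fluctuations

**Lemma 7.** Fix $u$ with $\|u\|_{H^2}=1$, and put $\varrho=L_Nu-Lu$ on the sample. There is a random variable $Z$ with $\mathbb EZ^2\le C$ for which the following hold on $E$, simultaneously for all $v\in\mathcal V$ and all $\Phi=Q\phi$ with $\|\phi\|_{H^2}\le1$:

1. $\|\varrho\|_N\le Z$.
2. $|\langle\varrho,v\rangle_N|\le\varepsilon Z[\![v]\!]_2$ and $|\langle\varrho,\Phi\rangle_N|\le\delta Z$.
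3. $\|(1+L_N)\Phi\|_N\le Z$.
4. $|\mathcal B_N(v,\Phi)-\mathcal B(v,\phi)|\le\varepsilon Z[\![v]\!]_2$.

*Proof.* We construct one variable for each claim and add them. We use $w\le CN$, $\int w(x,y)\,d\mu(y)\le C\varepsilon^{-2}$ and $\mathcal D_\varepsilon(u,u)\le C$. Define $s>2$ by $1/s+1/q=1/2$.

*Claim 1.* Condition on $X_1$. By Lemma 5 with $j=0$, the conditional mean of $L_Nu(X_1)$ is bounded in $L^2(\mu)$. The expected conditional variance is at most $N^{-1}\iint w^2u_{xy}^2\,d\mu\,d\mu\le C$.

*Claim 2.* Let $T$ be a deterministic linear map from a Hilbert space $\mathcal H$ to $\mathcal V$, with $\max_a[Th]_a\le\Gamma\|h\|$. The functional $\Lambda(h)=\langle\varrho,Th\rangle_N$ is an $\mathcal H^*$-valued U-statistic minus an empirical mean. The summands of the empirical mean have norm at most $\Gamma|Lu(X_i)|$. The U-statistic's kernel has norm at most $k(x,y)=C\Gamma\varepsilon w|u_{xy}|$. The bounds above and Cauchy–Schwarz give
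$$\int\Big(\int k\,d\mu\Big)^2d\mu\le C\Gamma^2,\qquad\iint k^2\,d\mu\,d\mu\le C\Gamma^2N.$$
Hoeffding's variance decomposition therefore yields
$$\mathbb E\|\Lambda-\mathbb E\Lambda\|^2\le C\Gamma^2/N.$$

First take $\mathcal H=\mathcal V$. The norm $[\![\cdot]\!]_2$ is uniformly equivalent to a Hilbert norm, because each $[\cdot]_a$ is a norm on a space of bounded dimension. Here $\Gamma=C\varepsilon^{-m/2}$, so $\Gamma/\sqrt N=C\varepsilon$. Lemma 5 with $j=1$ gives $\|\mathbb E\Lambda\|\le C\varepsilon$.

Next take $\mathcal H=H^2$ and $T=Q$. Now $\Gamma=C\varepsilon^{-m/q}$, so $\Gamma/\sqrt N=C\delta$. Lemma 5 with $j=2$ gives $\|\mathbb E\Lambda\|\le C\varepsilon^2$.

*Claim 3.* Let $\zeta_i=N^{-1}\sum_jw(X_i,X_j)(X_j-X_i)$. On $E$, Taylor's formula gives, for $X_i\in B_a$,
$$|L_N\Phi(X_i)|\le[\Phi]_a|\zeta_i|+C[\Phi]_a+C\sup_{B_a^*}|\nabla^2\Phi|.$$
Given $X_i$, the mean of $\zeta_i$ is bounded. To see this, insert $y-x=r\xi+O(r^2)$ and $p(y)=p(x)+O(r)$ in (3); the leading term is odd in $\xi$. The summands of $\zeta_i$ are bounded, and its conditional variance is $O((N\varepsilon^{m+2})^{-1})=O(1)$. Bernstein's inequality gives $\mathbb E|\zeta_i|^s\le C$. Hölder's inequality and Lemma 6(b) now give the claim, with $Z=C+C(N^{-1}\sum|\zeta_i|^s)^{1/s}$.

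*Claim 4.* By Lemmas 5 and 6(b), $|\mathbb E\mathcal B_N(v,\Phi)-\mathcal B(v,\phi)|\le C\varepsilon[\![v]\!]_2$. Split $\mathcal B_N=\sum_aF_a$, where
$$F_a(v,v')=\frac1N\sum_i\chi_a(X_i)\Big(v(X_i)v'(X_i)+\frac1{2N}\sum_jw(X_i,X_j)\,v_{X_iX_j}v'_{X_iX_j}\Big).$$
Fix $v,v'$ with $[v]_a,[v']_a\le1$. Take an independent copy $(X_i')$ of the sample, and let $n_a$ count the points of both samples in $B_a^*$. Replacing $X_i$ by $X_i'$ changes $F_a$ only if one of the two lies in $B_a^*$. The change is then at most $CN^{-1}(1+n_a/(N\varepsilon^m))$.

The moment Efron–Stein inequality [13] bounds $\|F_a-\mathbb EF_a\|_{L^s}$ by $C_s$ times the $L^s$ norm of the Euclidean length of these $N$ changes. Binomial moment bounds give
$$\|F_a-\mathbb EF_a\|_{L^s}\le C\sqrt{\varepsilon^m/N}=C\varepsilon^{m+1}.$$
Expand in an Auerbach basis of the bounded-dimensional space $\mathcal V|_{B_a^*}$. This gives $Z_a$ with $\mathbb EZ_a^s\le C$ such that
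$$|(F_a-\mathbb EF_a)(v,v')|\le\varepsilon^{m+1}Z_a[v]_a[v']_a\quad\text{for all }v,v'\in\mathcal V.$$
Take $v'=\Phi$, sum over $a$, and apply Hölder's inequality with exponents $s,2,q$. ∎

### Duality

Let $\|u\|_{H^2}=1$. On $E$, put $e=(1+L_N)^{-1}\varrho$ and $v=\mathcal Ie$. Lemmas 6(a) and 7 give
$$\mathcal B_N(e,e)=\langle\varrho,v\rangle_N+\langle\varrho,e-v\rangle_N\le C\varepsilon Z\,\mathcal B_N(e,e)^{1/2}.$$
Hence $[\![v]\!]_2\le C\varepsilon Z$ and $\|e-v\|_N\le C\varepsilon^2Z$.

If $v\ne0$, take $\phi=(1+L)^{-1}v/\|v\|_{H^0}$ and $\Phi=Q\phi$. Then $\|\phi\|_{H^2}=1$, and
$$\begin{aligned}\|v\|_{H^0}=\mathcal B(v,\phi)&=\big[\mathcal B(v,\phi)-\mathcal B_N(v,\Phi)\big]+\langle\varrho,\Phi\rangle_N-\langle e-v,(1+L_N)\Phi\rangle_N\\&\le C\varepsilon^2Z^2+\delta Z.\end{aligned}$$
By (5), $\|e\|_N\le C\delta(Z+Z^2)$ on $E$. Off $E$, use $\|e\|_N\le\|\varrho\|_N$, $\mathbb E\|\varrho\|_N^2\le C$ and Cauchy–Schwarz. This proves (4). ∎

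## 4. Proof of Theorem 2

Let $\eta_j$ be the $\|\cdot\|_N$-distance from $f_0$ to $\operatorname{span}(\psi_1,\dots,\psi_{j-1})$.

**Lemma 8.** For $1\le j\le K$,
$$1+\lambda_j\asymp j^{2/m}\ \text{ on }E,\qquad\mathbb E[\mathbf 1_E\,\eta_j]\le C(j^{-\beta/m}+\delta).\tag{6}$$

*Proof.* Note that $K\le\varepsilon^{-m}$.

For the lower eigenvalue bound we may assume $j$ is large. Cover $M$ by fewer than $j$ balls of radius $r\asymp j^{-1/m}$, with bounded overlap. If $\mathcal Iz$ has mean zero on each ball, then Poincaré's inequality, (5) and Lemma 6(a) give $\|z\|_N\le C(r+\varepsilon)\mathcal B_N(z,z)^{1/2}$. Apply the min–max principle.

For the upper bound, choose $j$ points $y_i$ at mutual distance at least $6r$, where $r=cj^{-1/m}$. If $r\ge\varepsilon$, the functions $(r-d(\cdot,y_i))_+$ have nonadjacent supports, squared norms at least $cr^{m+2}$, and graph energies at most $Cr^m$. Apply min–max again. If $r<\varepsilon$, use $\|L_N\|\le C\varepsilon^{-2}$.

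The bound on $\eta_j$ is trivial for bounded $j$. Otherwise put $t=j^{-2/m}$, $l=\lceil\beta/2\rceil$, $T=1-(1+tL)^{-1}$ and $T_N=1-(1+tL_N)^{-1}$. On $E$ we have $t\lambda_j\ge c$. Since $T_N$ is a contraction, telescoping gives
$$c\,\eta_j\le\|T_N^lf_0\|_N\le\|T^lf_0\|_N+\sum_{i<l}\|(T_N-T)T^if_0\|_N.\tag{7}$$
The first term has expectation at most $Rt^{\beta/2}$. For $g=T^if_0$ and $u=(1+tL)^{-1}g$,
$$(T_N-T)g=t(1+tL_N)^{-1}(L_Nu-Lu).$$
If $\beta\ge2$, then (4) and $t/(1+t\lambda)\le1/(1+\lambda)$ bound the expected norm by $C\delta$. If $\beta<2$, the bound $\mathbb E\|L_Nu-Lu\|_N\le C\|u\|_{H^2}$ gives $Ct\|u\|_{H^2}\le Ct^{\beta/2}$ instead. ∎

We state the statistical step for a general basis, because Section 6 uses it again.

**Proposition 9.** Let $\mathcal F$ be a σ-field that contains the unordered cloud. Suppose that, given $\mathcal F$, the labeled points are a uniform sample without replacement from the cloud, with labels drawn as in the model. Let orthonormal vectors $\psi_j$, numbers $\lambda_j\ge0$ and an event $E$ be $\mathcal F$-measurable. Assume $\mathbb P(E^c)\le C/N$, and that (6) holds for some $\delta$. Then the posterior for (1) satisfies
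$$\mathbb E\int\|\bar f-f_0\|_N\,d\hat\Pi\le C(n^{-\beta/(2\beta+m)}+\delta).$$

*Proof.* We combine tests with information inequalities, in the spirit of [14]. Work conditionally on $\mathcal F$ and on $E$, and write $\mathbb E_0$ for this expectation. Let $\ell(f)$ be the likelihood ratio against $f_0$. Put $\mathcal Z=\int\ell\,d\Pi$ and $F=-\mathbb E_0\log\mathcal Z\ge0$.

Given $k$, the prior variances $\sigma_j^2$ satisfy
$$C^{-s_k}(k/j)^{2s_k/m}\le n\sigma_j^2\le C^{s_k}(k/j)^{2s_k/m}.\tag{8}$$
We will also use $\sum_{j\le k}\log(k/j)\le k$.

*Step 1: the evidence.* Let $k_*=\lfloor n^{m/(2\beta+m)}\rfloor$. Then $s=s_{k_*}$ is bounded and is at least $\beta+m/2$. Let $\rho$ be the law with $k=k_*$ and independent coefficients $\mathcal N(\theta_j,1/n)$, where $\theta_j=\langle f_0,\psi_j\rangle_N$.

In both label models, the Kullback–Leibler divergence is at most a constant times the squared difference of the parameters. Jensen's inequality and (8) give
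$$F\le\mathrm{KL}(\rho\|\Pi)+Cn\!\int\!\|f-f_0\|_N^2\,d\rho\le Ck_*+Cn\eta_{k_*}^2+Cn\sum_{j\le k_*}(j/k_*)^{2s/m}\theta_j^2.$$
Grouping the indices dyadically,
$$\sqrt{F/n}\le C\Big(\sqrt{k_*/n}+\eta_{k_*}+\sum_{2^i\le k_*}(2^i/k_*)^{s/m}\eta_{2^i}\Big).$$
Since $s>\beta$, (6) implies
$$\mathbb E\big[\mathbf 1_E\sqrt{F/n}\big]\le C(n^{-\beta/(2\beta+m)}+\delta).\tag{9}$$
Also, $\frac12\int k\,d\hat\Pi\le\log\int e^{k/2}\ell\,d\Pi-\log\mathcal Z$. Since $\mathbb E_0\ell=1$,
$$\mathbb E_0\int k\,d\hat\Pi\le C+2F.\tag{10}$$

*Step 2: tests.* Let $\pi_f(x)$ be the probability that a label with parameter $f(x)$ is positive, and put $\mathsf d(f,g)=\|\pi_f-\pi_g\|_N$. Then
$$\mathsf d(f,g)\le C\|f-g\|_N,\qquad\|\bar f-f_0\|_N\le C\mathsf d(f,f_0).$$
For each $k$, partition the coefficient space into cubes $S$ of side $n^{-1/2}$. Let $\ell_S$ be the prior average of $\ell$ on $S$, and let $\mathsf d_S=\sup_{g\in S}\mathsf d(g,f_0)$. For $g\in S$, set
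$$W=\frac18\sum_{i\le n}(\pi_g-\pi_{f_0})(X_i)\big(\mathbf 1\{Y_i>0\}-\pi_{f_0}(X_i)\big).$$
By Maclaurin's inequality, the expected product of $n$ nonnegative numbers sampled without replacement is at most the $n$th power of the population mean. Combine this with $e^x\le1+x+x^2$ for $|x|\le1$, and with
$$\langle\pi_g-\pi_{f_0},\pi_f-\pi_{f_0}\rangle_N\ge\tfrac12\mathsf d(g,f_0)^2-\tfrac12\mathsf d(f,g)^2.$$
For every $f\in S$ we obtain
$$\mathbb E_0e^W\le e^{n\mathsf d(g,f_0)^2/64},\qquad\mathbb E_0[\ell(f)e^{-W}]\le e^{-3n\mathsf d(g,f_0)^2/64+Ck}.$$
Average over $f\in S$, apply Cauchy–Schwarz, and optimize over $g$:
$$\mathbb E_0\ell_S^{1/2}\le e^{-n\mathsf d_S^2/64+Ck}.\tag{11}$$

*Step 3: summation.* By (8),
$$\sum_S\Pi(S\mid k)^{1/2}\le\prod_{j\le k}C(1+\sqrt n\sigma_j)\le e^{Cks_k}.$$
Put $\Gamma_S=C_1ks_k$ for a cube of dimension $k$, with $C_1$ large. Since $\hat\Pi(S)\le\hat\Pi(S)^{1/2}=(\Pi(S)\ell_S/\mathcal Z)^{1/2}$, Jensen's inequality gives
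$$\sum_S\hat\Pi(S)\Big(\frac{n\mathsf d_S^2}{64}-\Gamma_S\Big)\le\log\sum_S(\Pi(S)\ell_S)^{1/2}e^{n\mathsf d_S^2/64-\Gamma_S}-\frac12\log\mathcal Z.$$
By (11), the right side has expectation at most $C+F/2$. Treating $k\ge\sqrt{k_*}$ and $k<\sqrt{k_*}$ separately shows that $ks_k\le C(k+k_*)$. With (10), this gives
$$\mathbb E_0\int\mathsf d(f,f_0)^2\,d\hat\Pi\le C(k_*+F)/n.$$
Take square roots and apply (9). Off $E$, the loss is at most $2R$. ∎

Lemma 8 and Proposition 9 prove Theorem 2. The posterior mean of $\bar f$ gives the upper bound in Theorem 1.

## 5. Lower bounds

We use a version of Assouad's lemma.

**Lemma 10.** Let $(\mu_\omega,f_\omega)$, $\omega\in\{0,1\}^J$, be models in the class, and let $S_1,\dots,S_J\subset\mathbb R^D$ be disjoint. Suppose that whenever $\omega,\omega'$ differ only in coordinate $a$, the common part $\underline\mu=\mu_\omega\wedge\mu_{\omega'}$ satisfies
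$$\underline\mu(S_a)\ge c/J,\qquad|f_\omega-f_{\omega'}|\ge\eta\ \text{ on }S_a,$$
$$N\,\mathrm{Hel}^2(\mu_\omega,\mu_{\omega'})+n\int(f_\omega-f_{\omega'})^2\,d\underline\mu\le C.$$
Then for every estimator and every $i\le N$, the average over $\omega$ of $\mathbb E_\omega|\hat f(X_i)-f_\omega(X_i)|$ is at least $c\eta$. In particular, the minimax risk is at least $c\eta$.

*Proof.* For such a pair, the squared Hellinger distance is $O(1/n)$ for a labeled observation and $O(1/N)$ for an unlabeled one. So the two laws of all observations except the $i$th have affinity at least $c$, and hence common mass at least $c$.

The two laws of observation $i$ have common mass at least $c/J$ on $\{X_i\in S_a\}$, because $|f_\omega|,|f_{\omega'}|\le R$. By independence, the two risks restricted to this event sum to at least $c\eta/J$. Average over $\omega$ and sum over $a$. ∎

Taking $N=i=n+1$ shows that the bounds also apply to supervised prediction at a fresh point.

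Let $\mathbb T=\mathbb R^m/2\pi\mathbb Z^m$, embedded isometrically by $\iota(x)=(\cos x_i,\sin x_i)_{i\le m}$. Each construction below uses $J\asymp h^{-m}$ disjoint cells in $(-1,1)^m$.

### The term $n^{-\beta/(2\beta+m)}$

This construction is classical. Take the uniform measure, $h=n^{-1/(2\beta+m)}$, and $f_\omega=ch^\beta\sum_a\omega_a\varphi((x-y_a)/h)$ for a smooth bump $\varphi$. These functions are bounded in $H^\beta$, and Lemma 10 applies with $\eta\asymp h^\beta$.

### The term $N^{-2/(m+2)}$

We perturb $p$ and $f$ together so that $Lf$ does not change. The idea is that of neutral inclusions in composite materials, due to Hashin and Shtrikman.

Let $b$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. For small $\theta$ put
$$g=1+\theta b,\qquad \log P(r)=\frac12\int_r^\infty\frac{tg''(t)+(m+1)g'(t)}{tg'(t)+g(t)}\,dt.$$
Then $P$ is constant near $0$, equals $1$ on $[\frac34,\infty)$, and satisfies $\|P-1\|_{C^j}\le C_j\theta$. With $r=|x|$,
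$$\operatorname{div}\big(P^2\nabla(x_1g)\big)=\frac{x_1}{r}\Big(P^2\big(rg''+(m+1)g'\big)+(P^2)'(rg'+g)\Big)=0.\tag{12}$$

Fix an integer $\alpha\ge1$, and put $h=N^{-1/(2\alpha+m)}$ and $\theta=ch^\alpha$. Choose a smooth $F$ on $\mathbb T$ with $F=x_1$ on $[-1,1]^m$. Each cell consists of two disjoint balls of radius $h$, and $\omega_a$ selects one of them. On a selected ball with center $y$, set
$$p_\omega=Z_0^{-1}P(|x-y|/h),\qquad f_\omega=c_0\big(y_1+(x_1-y_1)\,g(|x-y|/h)\big).$$
Elsewhere set $p_\omega=Z_0^{-1}$ and $f_\omega=c_0F$. The normalizing constant $Z_0$ does not depend on $\omega$, and the densities are uniformly bounded in $C^\alpha$.

By (12), $L_\omega f_\omega=-c_0Z_0^{-1}\Delta F$. This function vanishes on the cube, and $p_\omega$ is constant outside the balls. Therefore
$$L_\omega^jf_\omega=c_0(-Z_0^{-1}\Delta)^jF\qquad\text{for all }j\ge1.$$
So all these models belong to $\mathcal P$ when $c_0$ is small.

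Let $S_a$ be the part of the first ball of cell $a$ where $|x-y|\le h/2$ and $|x_1-y_1|\ge h/4$. Flipping $\omega_a$ changes $f_\omega$ there by at least $c\theta h$. Also $N\,\mathrm{Hel}^2\le CN\theta^2h^m\le C$, and the label term is smaller. Lemma 10 gives the lower bound
$$cN^{-(\alpha+1)/(2\alpha+m)}.$$
Taking $\alpha=1$ completes the proof of Theorem 1. ∎

General $\alpha$ shows that no fixed finite smoothness of the density removes the phenomenon. Even on a known torus, unlabeled data improve the rate whenever $(m-2)\beta>(\alpha+1)m$.

### The term $N^{-3/m}$

We construct isometric embeddings of $\mathbb T$ that share a patch of $\mathbb R^D$ but give it different intrinsic coordinates.

Let $h=N^{-1/m}$, and let $\theta$ be a small constant. Let $b\not\equiv0$ be smooth and supported in $(\frac12,1)$. Define $\rho$ and $z$ by $\rho=1$ and $z=0$ on $[h,\infty)$, and
$$\rho'(r)=\theta h\,b(r/h)^2,\qquad z'(r)=\sqrt{\theta h}\;b(r/h)\sqrt{2r\rho+(r^2-m)\rho'}.$$
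The radicand is of order $h$ on $[h/2,h]$. Both functions are smooth and constant on $[0,h/2]$, and $1-\rho(0)\asymp h^2$.

For a center $y$ and $r=|x-y|$, put
$$\mathcal J(x)=(\rho(r)\iota(x),\,z(r))\in\mathbb R^{2m+1},\qquad\Theta(x)=y+\rho(r)(x-y).$$
Since $|\iota|^2=m$, the metric induced by $\mathcal J$ is
$$\rho^2|dx|^2+(m\rho'^2+z'^2)\,dr^2=\rho^2|dx|^2+(2r\rho\rho'+r^2\rho'^2)\,dr^2=|d\Theta|^2.\tag{13}$$

Take cells $B(y_a,2h)$, and perform this modification in each cell with center $y=y_a+\omega_ahe_1/4$. This defines a map $\mathcal J_\omega$ and a diffeomorphism $\Theta_\omega$ of $\mathbb T$. We have $\|\mathcal J_\omega-(\iota,0)\|_{C^2}\le C\sqrt\theta$. Thus $\mathcal J_\omega$ is a uniformly bi-Lipschitz embedding with bounded second derivatives, and (2) bounds the reach of its image $M_\omega$ from below.

By (13), $\Theta_\omega\circ\mathcal J_\omega^{-1}$ is an isometry from $M_\omega$ to $\mathbb T$. Give $M_\omega$ the uniform measure, and let $f_\omega$ be the pullback of the eigenfunction $c_0\sin x_1$. The patch
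$$S_a=\{(\rho(0)\iota(x),z(0)):|x-y_a|\le h/4\}$$
lies in every $M_\omega$. It carries the same measure in every model, with mass of order $h^m$.

Flipping $\omega_a$ shifts the first intrinsic coordinate on $S_a$ by $(1-\rho(0))h/4\asymp h^3$. It changes neither the measure nor the function outside the image of the cell, which has mass $O(1/N)$. Lemma 10 applies with $\eta\asymp N^{-3/m}$. This proves the lower bound in Theorem 3. ∎

## 6. The upper bound under uniform sampling

For $m=2$ the bound follows from Theorem 1. Let $m\ge3$, and for a large constant $C_0$ put
$$h=(C_0\log N/N)^{1/m},\qquad\varkappa=\min(3,\,2+m/4),\qquad\delta'=h^\varkappa\log N.$$
Then $\delta'\le C(N^{-1/2}+N^{-3/m}\log^2N)$.

**Proposition 11.** From $\lfloor N/2\rfloor$ uniform points one can construct functions $\varphi_1,\varphi_2,\dots$ such that, with probability at least $1-C/N$,
$$\operatorname{dist}_{L^2(\mu)}\big(f_0,\operatorname{span}(\varphi_1,\dots,\varphi_{j-1})\big)\le C(j^{-\beta/m}+\delta')\qquad\text{for all }j\le N^{m/(m+2)}.$$

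This implies the upper bound in Theorem 3, as follows. Reorder the cloud by an independent random permutation, and split it in half. Construct the functions from each half, evaluate them on the other half, and extend the resulting vectors by zero. Interleave the two lists and orthonormalize, inserting an arbitrary orthogonal unit vector whenever there is linear dependence. With $1+\lambda_j=j^{2/m}$, condition (6) holds with $\delta'$ on the event that both constructions succeed. Proposition 9 then applies.

To prove Proposition 11, we fit a pilot manifold and then correct its metric using unusually close pairs of points. All choices below are made by (universally) measurable selection, with an arbitrary output if a step fails.

### Step 1: a pilot manifold

Use half of the available points as a pilot set. With probability at least $1-1/N$, it is $h$-dense in $M$. Condition on such a set, and choose any manifold $\hat M$ of the class that contains it. Write $P$ and $\hat P$ for the tangent projections of $M$ and $\hat M$.

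Let $x$ be a pilot point and $v\in T_xM$ a unit vector. There is a pilot point $x'$ such that $u=(x'-x)/(4h)$ satisfies $|u-v|\le\frac12$. By (2), $u$ is within $Ch$ of both tangent spaces. Writing $v=Pu+P(v-u)$ gives
$$\|(1-\hat P)P\|\le Ch+\tfrac12\|(1-\hat P)P\|.$$
Thus $\|P_x-\hat P_x\|\le Ch$. By the curvature bounds, $M$ lies within $Ch^2$ of $\hat M$. Also $\|P_y-\hat P_{\pi(y)}\|\le Ch$ for all $y\in M$, where $\pi$ is the nearest-point projection onto $\hat M$.

Hence $\pi|_M$ is a local diffeomorphism. It is injective, because by (2) a chord of $M$ of length $O(h^2)$ is nearly tangent, and so cannot be normal to $\hat M$. It is onto because $\hat M$ is connected. Write its inverse as $x\mapsto x+\nu(x)$, where $\nu$ is normal to $\hat M$ and $|\nu|\le Ch^2$.

Along a geodesic of $\hat M$ with unit velocity $\xi$, the vector $v=\xi+\dot\nu$ is tangent to $M$. The tangential part of $\dot\nu$ is $O(|\nu|/\tau)$, so $\hat Pv=\xi+O(h^2)$. Since $P\hat PP=P+O(h^2)$, we get $\dot\nu=(P-1)\xi+O(h^2)$. The vector $(P-1)\xi$ is $O(h)$ and is $C$-Lipschitz along the geodesic. Therefore
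$$|\dot\nu|\le Ch,\qquad|\dot\nu(t)-\dot\nu(t')|\le C(|t-t'|+h^2).\tag{14}$$

Let $\hat g$ and $\hat{\mathrm{II}}$ be the metric and second fundamental form of $\hat M$. The metric of $M$, pulled back to $\hat M$, is $g=\hat g+H$, where
$$H(\xi,\xi)=-2\nu\cdot\hat{\mathrm{II}}(\xi,\xi)+|d\nu(\xi)|^2=O(h^2).$$
We regard $H$ as a $D\times D$ matrix field that vanishes on normal vectors. For each remaining sample point $X$ we observe $x=\pi(X)$ and $\nu(x)=X-x$. The density of $x$ is $(1+O(h^2))/\mathrm{vol}(\hat M)$. From now on, integrals are over $\hat M$.

### Step 2: local averages of the metric

Let $\ell\ge h$ be smaller than a small constant. Let $\chi$ be supported in a ball of radius $\ell$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/\ell$. We estimate $\int\chi H$ with error $Ch^\varkappa\ell^{m-1}$.

Put $\mathsf K(\xi)=((m+2)\xi\xi^\top-\hat P)/(2\kappa_m)$. The fourth moments of the sphere give $H=\int_{|\xi|=1}H(\xi,\xi)\mathsf K(\xi)\,d\xi$. Let $r=(h^3/\ell)^{1/2}$, so that $h^{3/2}\le r\le h$. For $x'=\exp_x(t\xi)$ define the observable kernel
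$$k(x,x')=\frac{m\,\mathrm{vol}(\hat M)^2}{r^m}\,\mathbf 1\{t<r\}\,\chi(x)\mathsf K(\xi)\Big(-2\nu(x)\cdot\hat{\mathrm{II}}(\xi,\xi)+\frac{|\nu(x')-\nu(x)|^2}{t^2}\Big).$$

By (14), the last quotient differs from $t^{-1}\int_0^t|\dot\nu|^2$ by $O(r^2)$, since the difference is the variance of $\dot\nu$ along the segment. By invariance of the Liouville measure, we can transfer this average along the geodesic onto $\chi\mathsf K$, which it changes by $O(r/\ell)$. The density and Jacobian factors are $1+O(h^2)$. Therefore
$$\Big|\mathbb Ek-\int\chi H\Big|\le C\ell^m\big(r^2+h^2r/\ell+h^4\big)\le Ch^3\ell^{m-1}.$$

Average $k$ over the ordered pairs in a block of at least $h^{-m}$ points. Since $|k|\le Ch^2r^{-m}\chi(x)\mathbf 1\{t<r\}$, Hoeffding's decomposition bounds the variance by
$$Ch^4\ell^m\big(h^m+h^{2m}r^{-m}\big)\le Ch^4\ell^{2m}(h/\ell)^{m/2}\le C(h^\varkappa\ell^{m-1})^2.$$
Take entrywise medians over a sufficiently large multiple of $\log N$ blocks. The choice of $C_0$ provides enough points. The resulting estimate has error at most $Ch^\varkappa\ell^{m-1}$ with probability at least $1-N^{-2}$.

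### Step 3: a corrected metric

At the dyadic scales $\ell=h,2h,\dots$, up to a small constant, take partitions of unity $\chi_{\ell,a}$ on $\hat M$ as in Section 3. Apply Step 2 to the coarsest partition and to all nonzero products $\chi_{\ell,a}\chi_{2\ell,b}$. There are $O(N)$ such functions, so all the estimates succeed with probability at least $1-C/N$.

Choose a smooth symmetric tangent tensor field $H'$, with $|H'|\le Ch^2$, that fits all the estimates within their error bounds. Such a field exists, since $H$ is one. We claim that for every matrix field $\Psi$,
$$\Big|\int(H'-H):\Psi\Big|\le C\delta'\|\Psi\|_{W^{1,1}}.\tag{15}$$

Let $\Psi_{\ell,a}$ be the mean of $\Psi$ on the ball supporting $\chi_{\ell,a}$, and put $S_\ell\Psi=\sum_a\Psi_{\ell,a}\chi_{\ell,a}$. The $L^1$ Poincaré inequality gives $\|\Psi-S_h\Psi\|_{L^1}\le Ch\|\nabla\Psi\|_{L^1}$, so this remainder contributes $O(h^3)\|\Psi\|_{W^{1,1}}$. Next,
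$$S_\ell\Psi-S_{2\ell}\Psi=\sum_{a,b}(\Psi_{\ell,a}-\Psi_{2\ell,b})\,\chi_{\ell,a}\chi_{2\ell,b}.$$
By the same inequality, the coefficients of the nonzero products have total size at most $C\ell^{1-m}\|\nabla\Psi\|_{L^1}$. Each of the $O(\log N)$ scales, including the coarsest, therefore contributes $O(h^\varkappa)\|\Psi\|_{W^{1,1}}$. This proves (15).

### Step 4: comparison of resolvents

Let $g'=\hat g+H'$. Let $G,G',\hat G$ be the operators $(1-\Delta)^{-1}$ for the metrics $g,g',\hat g$. We claim that
$$\|(G-G')\phi\|_{L^2}\le C\delta'\|\phi\|_{H^1}.\tag{16}$$

The volume density and the conductivity of $g$ are
$$J=1+\tfrac12\operatorname{tr}H+O(h^4),\qquad \mathsf A=Jg^{-1}=(1+\tfrac12\operatorname{tr}H)I-H+O(h^4).$$
The same formulas hold for $g'$. Put $u=G\phi$, $e=(G-G')\phi$ and $v=G'e$. The weak equations give
$$\int J'e^2=\int(\mathsf A'-\mathsf A)\nabla u\cdot\nabla v+\int(J'-J)(u-\phi)v.$$
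Let $\hat u=\hat G\phi$ and $\hat v=\hat Ge$. The energy estimate gives $\|u-\hat u\|_{H^1}\le Ch^2\|\phi\|_{L^2}$ and $\|v-\hat v\|_{H^1}\le Ch^2\|e\|_{L^2}$. So, up to $O(h^4\|\phi\|_{L^2}\|e\|_{L^2})$, the right side equals $\int(H'-H):\Psi$, where
$$\Psi=\tfrac12\big(\nabla\hat u\cdot\nabla\hat v+(u-\phi)v\big)I-\nabla\hat u\otimes\nabla\hat v.$$
The $H^2$ estimate on $\hat M$ gives $\|\Psi\|_{W^{1,1}}\le C\|\phi\|_{H^1}\|e\|_{L^2}$. Now (15) proves (16).

### Step 5: approximation

Let the $\varphi_j$ be the ordered eigenfunctions of $-\Delta_{g'}$, composed with $\pi$. By the covering argument of Lemma 8, the $j$th eigenvalue is at least $cj^{2/m}$ for large $j$. For bounded $j$ there is nothing to prove.

Put $t=j^{-2/m}$, $T=1-(1-t\Delta_g)^{-1}$ and $T'=1-(1-t\Delta_{g'})^{-1}$. With $W=t+(1-t)G$ and $W'=t+(1-t)G'$, direct algebra gives
$$T'-T=t\,W'^{-1}(G-G')W^{-1}.$$
The operator $tW'^{-1}$ is a contraction on $L^2(g')$. Since $p$ is constant, the $H^\beta$ norm is equivalent to the spectral Sobolev norm of $g$. The spectral theorem then gives, for $\beta\ge1$,
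$$\|W^{-1}T^if_0\|_{H^1}\le Ct^{-(3-\beta)_+/2}.$$
By (16) and the telescoping argument in (7), the distance in Proposition 11 is at most
$$C\big(t^{\beta/2}+\delta'\,t^{-(3-\beta)_+/2}\big).$$
For $\beta\ge3$ this is the required bound. For $\beta<3$, note that $\delta't^{-3/2}\le\delta'N^{3/(m+2)}\le C$, so the second term is $O(t^{\beta/2})$. This proves Proposition 11 and completes the proof of Theorem 3. ∎
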